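\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spn}[2]{\|#1\|_{S_{#2}}^{#2}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}

\title{Schatten Norms in Row-Order Streams:\\ The Optimal Dependence on Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the multi-pass space complexity of $(1\pm\eps)$-approximating an even Schatten $p$-norm of an $n\times n$ matrix that arrives row by row and has at most $k$ non-zeros in each row and column. The answer is $\eps^{-2}k^{p/2-2}$. The previous algorithm, by Braverman, Krauthgamer, Krishnan and Sinoff, uses $O_p(\eps^{-2}k^{3p/2-3})$ words and $\lfloor p/4\rfloor+1$ passes. We attain the optimal bound in the same number of passes, up to a factor polylogarithmic in $n$. With $p/2+2$ passes the extra factor is polylogarithmic in $k/\eps$, so the number of words does not depend on the dimension. The matching lower bound follows from a theorem of Woodruff and Zhang.
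\end{abstract}

\section{Introduction}

A large data matrix often has few non-zero entries in each row and column, and can only be scanned in the order in which it is stored. Call a matrix \emph{$k$-sparse} if none of its rows or columns has more than $k$ non-zeros. In a \emph{row-order} stream the non-zeros arrive one row after another, in the same order in every pass. We study the memory needed in this model to estimate the \emph{Schatten $p$-norm} $\|A\|_{S_p}$, which is the $\ell_p$-norm of the singular values of $A$.

Braverman, Krauthgamer, Krishnan and Sinoff \cite[Theorem 1.1]{BKKS20} showed that for even $p$, a few passes make the dimension irrelevant. Their algorithm $(1\pm\eps)$-approximates $\spn{A}{p}$ in $\lfloor p/4\rfloor+1$ passes with $O_p(\eps^{-2}k^{3p/2-3})$ words. They also derived from \cite{BCKLWY18} a lower bound of $\Omega(k^{p/2-2})$ bits for any constant number of passes. For $p=6$ the two bounds are $k^6$ and $k$, and we know of no later work that narrows the gap.
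\begin{quote}
Which power of the sparsity is needed to estimate a Schatten norm in a constant number of passes?
\end{quote}
We show that the exponent $p/2-2$ is the right one for every even $p\ge6$. The case $p=4$ is already settled by the $O(\eps^{-2})$ bound of \cite[Theorem 7.2]{BKKS20}.

\subsection{Main Results}

As in \cite{BKKS20}, the input is an $n\times n$ matrix of integers of magnitude $\poly(n)$, and a word has $O(\log n)$ bits. A subscript $p$ indicates that a constant may depend on $p$.

\paragraph{Upper Bounds.}
Our first algorithm makes the same number of passes as that of \cite{BKKS20}. It is analyzed in Section~\ref{sec:fewer}.

\begin{theorem}\label{thm:main}
For every even $p\ge6$ there is an algorithm that, given $\eps\in(0,1/2]$ and a $k$-sparse matrix $A$ in row-order, makes $\lfloor p/4\rfloor+1$ passes, uses
\[
O_p\big(\eps^{-2}k^{p/2-2}\log^{O_p(1)}n\big)
\]
words, and outputs a $(1\pm\eps)$-approximation of $\spn{A}{p}$ with probability at least $2/3$.
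\end{theorem}

About twice as many passes remove the dimension from the bound (Section~\ref{sec:reduction}).

\begin{theorem}\label{thm:free}
The same guarantee can be achieved in $p/2+2$ passes with
$O_p\big(\eps^{-2}k^{p/2-2}\log^{O_p(1)}(k/\eps)\big)$ words.
\end{theorem}

\paragraph{Lower Bound.}
Both theorems are optimal in $k$ and $\eps$ jointly, up to logarithmic factors. This is a direct consequence of \cite{WZ12}; see Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
For every even $p\ge6$ there is $C_p$ such that, if $k,1/\eps\ge C_p$ and $n\ge(k/\eps)^{C_p}$, then every $t$-pass algorithm with the above guarantee uses $\Omega_p(\eps^{-2}k^{p/2-2}/t)$ bits.
\end{theorem}

We do not know whether a single algorithm can have the passes of Theorem~\ref{thm:main} and the space of Theorem~\ref{thm:free}, and we do not claim that either number of passes is optimal. If one insists on $\lfloor p/4\rfloor+1$ passes and no logarithmic factors at all, a short separate argument still lowers the exponent of $k$ to $p-1$ (Section~\ref{sec:nologs}). Table~\ref{tbl} collects the bounds.

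\begin{table}[ht]
\centering
\caption{Space for $k$-sparse matrices in row-order, for even $p\ge6$, ignoring constants that depend on $p$. Upper bounds are in words and lower bounds in bits.}\label{tbl}
\medskip
\begin{tabular}{|l|lll|}
\hline
&\textbf{Space}&\textbf{Passes}&\textbf{Reference}\\
\hline
Upper&$\eps^{-2}k^{3p/2-3}$&$\lfloor p/4\rfloor+1$&\cite{BKKS20}\\
&$\eps^{-2}k^{p-1}$&$\lfloor p/4\rfloor+1$&Proposition~\ref{prop:nologs}\\
&$\eps^{-2}k^{p/2-2}\log^{O_p(1)}n$&$\lfloor p/4\rfloor+1$&Theorem~\ref{thm:main}\\
&$\eps^{-2}k^{p/2-2}\log^{O_p(1)}(k/\eps)$&$p/2+2$&Theorem~\ref{thm:free}\\
\hline
Lower&$k^{p/2-2}/t$&$t$&\cite{BCKLWY18,BKKS20}\\
&$\eps^{-2}k^{p/2-2}/t$&$t$&Theorem~\ref{thm:lower}, via \cite{WZ12}\\
\hline
\end{tabular}
\end{table}

\subsection{Technical Overview}

Let $q=p/2$, and let $a_i$ be the $i$-th row of $A$, written as a column vector. Then
\begin{equation}\label{eq:cycles}
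\spn{A}{p}=\sum_{i_1,\dots,i_q}\langle a_{i_1},a_{i_2}\rangle\langle a_{i_2},a_{i_3}\rangle\cdots\langle a_{i_q},a_{i_1}\rangle .
\end{equation}
We call $(i_1,\dots,i_q)$ a \emph{cycle} and its summand the \emph{weight} of the cycle. The algorithm of \cite{BKKS20} averages independent random walks along cycles. Its variance bound cannot take advantage of cancellation between weights.

\paragraph{Less Space.}
Grouping the rows by norm reduces the problem to estimating $\tr(M_q\cdots M_1)$ for sparse matrices $M_t$. We estimate the $j$-th diagonal entry of this product by applying the matrices to $e_j$ one at a time, and randomly rounding each intermediate vector to a sparse one. The rounding is calibrated so that precision $\theta$ costs space proportional to $1/\theta$, whereas averaging independent samples would cost $1/\theta^2$. The cost of a single $j$ can be large, but we bound the total over all $j$, and the different $j$ share their sketches.

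Because the cost is linear in $1/\theta$, we can halve the set of sampled indices and double the precision at no extra charge. We do so repeatedly. Large diagonal entries are then found in a large and imprecise sample, and small ones are measured in a small and precise sample. A telescoping sum combines the samples.

\paragraph{Fewer Passes.}
This scheme spends one pass on each matrix. But when $i_t$ precedes $i_{t+1}$ in the stream, two consecutive multiplications can take place in the same pass. Every cycle, read in one of its two directions, moves backwards in the stream at most $\lfloor q/2\rfloor$ times. We split the cycles into polylogarithmically many types, according to the relative positions of their rows, and follow each type in its better direction.

\subsection{Previous and Related Work}

Sketches for Schatten norms were studied in \cite{LNW14}, one-pass algorithms for sparse matrices in \cite{LW16}, and multi-pass and row-order algorithms in \cite{BCKLWY18}. For $p\ge6$ all these algorithms use space polynomial in $n$. This is unavoidable in one pass for even $p\ge8$, even for constant $k$ \cite[Theorem 1.2]{BKKS20}. Recent work of Yang \cite{Yan26} concerns linear sketches of general matrices for non-even $p$.

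Several of our tools are borrowed. Organizing cycles around their heaviest row comes from \cite{BKKS20}. Compressing the iterate between matrix multiplications appears in the multi-pass algorithm of \cite{BCKLWY18}, which uses random projections, and in the fast randomized iteration of Lim and Weare \cite{LW17}, which uses random sparsification. Our telescoping sum is the recursive sketch of Braverman and Ostrovsky \cite{BO10}, which builds on \cite{IW05}. Estimating the terms of a sum to random precisions is the idea of precision sampling \cite{AKO11}. What is new here is the calibration and analysis of the rounding in Section~\ref{sec:estimator}, and the scheduling in Section~\ref{sec:fewer}.

\section{Notation and Preliminaries}

Fix $q=p/2\ge3$. We may assume that $k\ge2$ and $1/\eps$ are powers of two. We may also assume that $1/\eps\le\poly(n)$, because for $\eps<1/n$ the whole matrix can be stored. Put
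\[
K=k^{q-2},\qquad L=\log_2(k/\eps),\qquad T=\spn{A}{p},\qquad F=\sum_i\|a_i\|_2^p .
\]
We write $x\lesssim y$ for $x\le L^{O_p(1)}y$. For a matrix $M$, we let $\|M\|$ be its operator norm and $|M|$ its entrywise absolute value. Products and powers of vectors are taken entrywise.

We use H\"older's inequality for vector and Schatten norms, and the following standard facts. Part (a) consists of cases of the pinching inequality \cite{Bha97}, and part (b) follows by applying Cauchy--Schwarz to each row.

\begin{fact}\label{fact}
(a) If the rows (or the columns) of $X$ are partitioned into submatrices $X_1,X_2,\dots$, then $\sum_b\spn{X_b}{r}\le\spn{X}{r}$ for $r\ge2$. If $X$ is square, then $\sum_j|X_{jj}|\le\|X\|_{S_1}$.

(b) If each column of $X$ has at most $d$ non-zeros and each row has $\ell_2$-norm at most $\lambda$, then $\|X\|\le\lambda\sqrt d$.
\end{fact}

The support of a row of $A$ meets the supports of at most $k^2$ rows. Hence at most $k^p$ cycles of non-zero weight have a given row in a given position. The weight of a cycle has magnitude at most $\prod_t\|a_{i_t}\|_2^2\le\frac1q\sum_t\|a_{i_t}\|_2^p$. Together with Fact~\ref{fact}(a), this gives
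\begin{equation}\label{eq:F}
F\le T\le k^pF .
\end{equation}

\paragraph{Sparse Recovery.}
The \emph{load} of a vector $u$ is $\sum_c\min(1,u_c^2)$. We need a version of Count-Sketch \cite{CCF04} whose size in words does not depend on $n$. It is proved in Appendix~\ref{app:recover}.

\begin{lemma}\label{lem:recover}
There is a one-pass algorithm \textsc{Recover}, with parameters $2\le w\le N\le\poly(n)$, that uses $O(w\log^2N)$ words and has the following guarantee. Suppose $u$ has $\poly(n)$ coordinates and load at most $w$, and is given by at most $N$ additive updates of magnitude at most $N$. Then with probability at least $1-1/N$, the output $\hat u$ is supported on $\{c:|u_c|\ge1/4\}$ and satisfies $|\hat u_c-u_c|\le\min(1,|u_c|)$ for all $c$.
\end{lemma}

In particular, the number of non-zeros of $\hat u$ is at most $16$ times the load of $u$.

\paragraph{Recursive Subsampling.}
Let $\rho_0,\dots,\rho_{H-1}$ be independent vectors of pairwise independent uniform signs, indexed by a set $U_0$. They define a \emph{halving sequence} $U_{h+1}=\{c\in U_h:\rho_h(c)=-1\}$. The next lemma is a form of the recursive sketch of \cite{BO10}. It is proved in Appendix~\ref{app:halving}.

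\begin{lemma}\label{lem:halving}
Fix $v\in\R^{U_0}$ and numbers $\delta_{h,c}$. For $h<H$, let $y_h$ be a random vector supported on $U_h$, determined by $\rho_0,\dots,\rho_{h-1}$ and by randomness independent of all the signs. Suppose that always $|y_h(c)-v_c|\le\delta_{h,c}$ for $c\in U_h$. Then
\begin{equation}\label{eq:halving}
\tilde v=\sum_{h<H}2^h\rho_hy_h+2^Hv|_{U_H}
\end{equation}
has mean $v$ and uncorrelated coordinates, and $\Var(\tilde v_c)\le\sum_{h<H}2^h\delta_{h,c}^2$.
\end{lemma}

\section{An Estimator for the Diagonal of a Matrix Product}\label{sec:estimator}

This section does not involve streams. Section~\ref{sec:chains} introduces the products that we consider, and Section~\ref{sec:walk} defines the estimator. Section~\ref{sec:degree} develops the inequalities used to analyze it in Section~\ref{sec:analysis}.

\subsection{Preliminaries}\label{sec:chains}

\begin{definition}
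A \emph{chain of size $Z$} is a sequence of $k^2$-sparse matrices $M_t\in\R^{I_t\times I_{t-1}}$, $1\le t\le q$, with $I_0=I_q$, such that
\[
\|M_t\|\le1,\qquad \spn{M_t}{q}\le Z,\qquad \rank M_q\le D:=k^qZ .
\]
Its \emph{value} is $\tr(M_q\cdots M_1)$.
\end{definition}

Fix a chain, and note that $D/k^2=KZ$. Write $W_{s,t}=M_t\cdots M_{s+1}$. For $j\in I_0$ define
\[
z_j=(W_{0,q})_{jj},\qquad \phi_j=\|M_q^\top e_j\|_2\le1,\qquad \psi_j=k\phi_j,\qquad \xi_j=\min(1,\psi_j)^{2/q}.
\]
Call $j$ a \emph{seed} if $\phi_j>0$. The value of the chain is the sum of $z_j$ over the seeds. There are at most $k^2D$ seeds, since at most $D$ columns span the column space of $M_q$.

\subsection{The Estimator}\label{sec:walk}

A \emph{$(\tau,\sigma)$-rounding} of a vector $v$ is a random vector $x$ with mean $v$ and uncorrelated coordinates, such that for all $l$,
\[
\Var(x_l)\le\min(\tau^2,\sigma|v_l|)\qquad\text{and}\qquad\E|x_l|\le O_p(L)\,|v_l| .
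\]
When $\sigma=\infty$, the bound $\sigma|v_l|$ is omitted.

Let $j$ be a seed, and let $0<\theta\le8\phi_j^2$ be a \emph{precision}. Call a step $t\in\{1,\dots,q-1\}$ \emph{early} if $t<q/2$, and \emph{late} otherwise. For early $t$ let $\nu_t=\min(2,q-2t)$. Set
\begin{equation}\label{eq:parameters}
\tau_t^2=\begin{cases}\theta\,\psi_j^{-\nu_t}&\text{if $t$ is early},\\ \theta/K+\theta^2/\phi_j^2&\text{if $t$ is late},\end{cases}
\qquad
\sigma_t=\begin{cases}\theta\,\xi_j^t/\phi_j^2&\text{if }t\le q-2,\\ \infty&\text{if }t=q-1.\end{cases}
\end{equation}
A \emph{walk} from $j$ at precision $\theta$ starts at $x_0=e_j$. In step $t$ it forms $v_t=M_tx_{t-1}$ and chooses a vector $x_t$ that, conditioned on all earlier steps, is a $(\tau_t,\sigma_t)$-rounding of $v_t$. The \emph{output} and the \emph{cost} of the walk are
\[
Y_j=\langle e_j,M_qx_{q-1}\rangle,\qquad
C_j=\sum_{t=1}^{q-1}\Big(\frac{\|v_t\|_2^2}{\tau_t^2}+\frac{\|v_t\|_1}{\sigma_t}\Big).
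\]
As we show in Section~\ref{sec:algorithm}, the cost governs the space needed to compute the roundings.

\subsection{Degree Lemmas}\label{sec:degree}

The following notion keeps track of exponents in H\"older's inequality. A non-negative vector $x$ \emph{has degree} $d\in\{0,\dots,q\}$ if $\|x\|_{q/d}\le D^{d/q}$. For $d=0$ this means $\|x\|_\infty\le1$. A vector may have several degrees. Degrees add under entrywise products, as long as their sum is at most $q$. In particular, if the degrees of $x$ and $y$ sum to $q$, then $\langle x,y\rangle\le D$.

\begin{lemma}\label{lem:step}
Let $M$ be one of the $M_t$ or its transpose. If $x$ has degree $d<q$, then $|M|x$ has degree $d+1$.
\end{lemma}

\begin{proof}
Suppose first that $d\le q/2$. Let $P$ be obtained from $M$ by replacing each non-zero entry with $k^{-2}$. By Cauchy--Schwarz,
\[
(|M|x)_l\le k\|M^\top e_l\|_2\cdot\big(P(x^2)\big)_l^{1/2}.
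\]
As a vector indexed by $l$, the first factor has degree $1$ by Fact~\ref{fact}(a). All row and column sums of $P$ are at most $1$, so $P$ is a contraction in $\ell_r$ for $1\le r\le\infty$. Taking $r=q/(2d)$ shows that the second factor has degree $d$.

Now let $d>q/2$, and let $y$ be any vector of degree $q-d-1$. By the first case, $|M|^\top y$ has degree $q-d$, and so $\langle y,|M|x\rangle\le D$. By duality, $\big\||M|x\big\|_{q/(d+1)}\le D^{(d+1)/q}$.
\end{proof}

\begin{lemma}\label{lem:columns}
For $s<t$, the vector $\chi_{s,t}$ with entries $k^2\|W_{s,t}e_l\|_2^2$ has every degree $d$ such that $2\le d\le\min(2(t-s),q)$.
\end{lemma}

\begin{proof}
Let $m=t-s$ and $r=2q/d\ge2$. As $mr\ge q$ and the singular values of each factor are at most $1$, each factor has $S_{mr}$-norm at most $Z^{1/(mr)}$. Hence $\|W_{s,t}\|_{S_r}\le Z^{1/r}$. By Fact~\ref{fact}(a), $\|\chi_{s,t}\|_{q/d}\le k^2Z^{d/q}\le D^{d/q}$.
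\end{proof}

\begin{lemma}\label{lem:seeds}
We have $\sum_j\phi_j^2\le KZ$. Moreover:
\begin{enumerate}
\item[(a)] for $s\le q$, the vector $\xi^s$ has every degree $d\le s$;
\item[(b)] for early $t$, the vector $\psi^{\nu_t}$ has degree $q-2t$;
\item[(c)] for $t\le q-2$, the vector $\frac12\psi^2\xi^{-t}$, taken to be zero outside the seeds, has degree $q-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $2\le r\le q$, Fact~\ref{fact}(a) and the bound on the rank give
\[
\sum_j\psi_j^r\le\spn{kM_q}{r}\le(\rank M_q)^{1-r/q}D^{r/q}\le D .
\]
The case $r=2$ is the first claim. It also gives (a), since $\xi^q\le\psi^2$ and $\xi\le1$. For (b), take $r=\nu_tq/(q-2t)\in[2,q]$. For (c), the number $(\psi_j^2\xi_j^{-t})^{q/(q-t)}$ equals $\psi_j^2$ if $\psi_j\le1$, and is at most $\psi_j^q$ otherwise. These numbers sum to at most $2D$.
\end{proof}

\subsection{Analyzing the Estimator}\label{sec:analysis}

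\begin{theorem}\label{thm:walk}
For every chain of size $Z$ there are numbers $\bar z_j,\bar C_j\ge0$, indexed by its seeds, with
\[
|z_j|\le\bar z_j,\qquad z_j^2\le\phi_j^2\bar z_j,\qquad \sum_j\bar z_j\le3qZ,\qquad\sum_j\bar C_j\lesssim KZ,
\]
such that every walk from $j$, at any precision $\theta\le8\phi_j^2$, satisfies
\[
\E(Y_j-z_j)^2\le q\theta^2+\theta\bar z_j\qquad\text{and}\qquad\E\,C_j\le\bar C_j/\theta .
\]
\end{theorem}

\begin{proof}
Let $\eta_s=x_s-v_s$ and $v_q=M_qx_{q-1}$. The coordinates of $\eta_1,\dots,\eta_{q-1}$ have mean zero and are all uncorrelated with one another, and
\begin{equation}\label{eq:expand}
v_t=W_{0,t}e_j+\sum_{1\le s<t}W_{s,t}\eta_s .
\end{equation}
Put $f_{t,j}=\|W_{0,t}e_j\|_2^2$ and $g_{t,j}=\|W_{t,q}^\top e_j\|_2^2\le\phi_j^2$. We use the following consequence of H\"older's inequality. If at least $q$ factors in a product of contractions are among the $M_t$ and their transposes, then the product has $S_1$-norm at most $Z$. In particular,
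\begin{equation}\label{eq:late}
\sum_j|z_j|\le Z,\qquad\text{and}\qquad\sum_jf_{t,j}=\tr(W_{0,t}^\top W_{0,t})\le Z\quad\text{for late }t .
\end{equation}

\emph{The error.} Define
\[
\bar z_j=|z_j|+f_{q-1,j}+q\phi_j^2/K+\sum_{t\text{ early}}g_{t,j}\psi_j^{-\nu_t}.
\]
Cauchy--Schwarz gives $z_j^2\le\phi_j^2f_{q-1,j}\le\phi_j^2\bar z_j$. By \eqref{eq:expand} and \eqref{eq:parameters},
\[
\E(Y_j-z_j)^2\le\sum_{t=1}^{q-1}\tau_t^2g_{t,j}\le q\theta^2+\theta\bar z_j .
\]
It remains to bound $\sum_j\bar z_j$. Let $R$ be obtained from $M_q$ by dividing each non-zero row $j$ by $\psi_j$. Its rows have norm at most $1/k$, so $\|R\|\le1$ by Fact~\ref{fact}(b). For early $t$, and with $W=W_{t,q-1}$,
\[
\sum_jg_{t,j}\psi_j^{-\nu_t}=\begin{cases}\tr(W^\top R^\top RW)&\text{if }\nu_t=2,\\ \tr(W^\top M_q^\top RW)&\text{if }\nu_t=1.\end{cases}
\]
Besides $R$, the product has $2(q-t)-\nu_t\ge q$ factors, so its trace is at most $Z$. Together with \eqref{eq:late} and Lemma~\ref{lem:seeds}, this gives $\sum_j\bar z_j\le(2+q+q/2)Z\le3qZ$.

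\emph{The cost.} Let $B_t=|M_t|\cdots|M_1|$. By induction on $t$, we have $\E|v_t|\lesssim B_te_j$ entrywise. Hence $\E\,\eta_{s,l}^2\lesssim\sigma_s(B_se_j)_l$ for $s\le q-2$, and \eqref{eq:expand} gives
\[
\E\|v_t\|_2^2\lesssim f_{t,j}+k^{-2}\sum_{1\le s<t}\sigma_s\langle\chi_{s,t},B_se_j\rangle .
\]
Thus, up to a factor $L^{O_p(1)}$, the quantity $\theta\,\E\,C_j$ is bounded by a sum of $O(q^2)$ terms of the three kinds below. We bound each term by an expression that does not depend on $\theta$, and whose sum over the seeds is $O(D/k^2)=O(KZ)$. Adding these expressions and restoring the factor $L^{O_p(1)}$ defines $\bar C_j$.

\begin{enumerate}
\item The term $\theta\|B_te_j\|_1/\sigma_t$, for $t\le q-2$, equals $k^{-2}\psi_j^2\xi_j^{-t}\|B_te_j\|_1$. Its sum over $j$ is $k^{-2}\|B_t(\psi^2\xi^{-t})\|_1\le2D/k^2$, by Lemmas~\ref{lem:seeds}(c) and~\ref{lem:step}.

\item The term $\theta f_{t,j}/\tau_t^2$ is at most $Kf_{t,j}$ for late $t$, and then \eqref{eq:late} applies. For early $t$ it equals $\psi_j^{\nu_t}f_{t,j}$. The sum over $j$ is then $k^{-2}\langle\psi^{\nu_t},\chi_{0,t}\rangle\le D/k^2$, because the two vectors have degrees $q-2t$ and $2t$.

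\item The last kind is $k^{-2}(\theta\sigma_s/\tau_t^2)\langle\chi_{s,t},B_se_j\rangle$, for $1\le s<t\le q-1$.

Suppose $t$ is early. Since $\theta\le8\phi_j^2$, we have $\theta\sigma_s/\tau_t^2\le8\xi_j^s\psi_j^{\nu_t}$, and the sum over $j$ is at most $8k^{-2}\langle\chi_{s,t},B_s(\xi^s\psi^{\nu_t})\rangle$. The two vectors have degrees $2(t-s)$ and $s+s+(q-2t)$, which sum to $q$.

Suppose $t$ is late. Then $\theta\sigma_s/\tau_t^2\le\xi_j^s$, and the sum over $j$ is at most $k^{-2}\langle\chi_{s,t},B_s\xi^s\rangle$. By Lemma~\ref{lem:columns}, $\chi_{s,t}$ has degree $d=\min(2(t-s),q-s)\ge2$. Since $2t\ge q$, we have $0\le q-s-d\le s$. So $\xi^s$ has degree $q-s-d$ and $B_s\xi^s$ has degree $q-d$. Again the degrees sum to $q$.\qedhere
\end{enumerate}
\end{proof}

\section{Implementing the Estimator in Row-Order Streams}

Section~\ref{sec:algorithm} gives a streaming algorithm for a weighted sum of chains. Section~\ref{sec:reduction} derives Theorem~\ref{thm:free} from it, and Section~\ref{sec:fewer} reduces the number of passes and proves Theorem~\ref{thm:main}. The algorithms always buffer the current row, which takes $O(k)\le O(K)$ words.

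\subsection{Algorithm for a Sum of Chains}\label{sec:algorithm}

Call a chain \emph{streamed} if its matrices are sums of entrywise updates, each computable from one row of $A$ and its index, such that:
\begin{itemize}
\item every update is a non-zero dyadic rational of $O(\log n)$ bits and magnitude at most $1$;
\item every row and column of every $M_t$ receives at most $k^2$ updates;
\item a row of $M_q$ that receives an update is non-zero at the end.
\end{itemize}

\begin{proposition}\label{prop:chains}
Consider at most $\poly(n)$ streamed chains $\gamma$, with unknown sizes $Z_\gamma$ and given coefficients $\omega_\gamma$. Let $\Gamma\ge\sum_\gamma\omega_\gamma Z_\gamma$ be given, where $\Gamma$ and all $\omega_\gamma$ are powers of two in $[1,\poly(n)]$. Then $q+1$ passes and $\lesssim K/\eps^2$ words suffice to estimate $\sum_\gamma\omega_\gamma\operatorname{value}(\gamma)$ within additive error $\eps\Gamma$, with probability at least $0.9$.
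\end{proposition}

\begin{proof}
We first analyze an \emph{ideal} run of the algorithm. In this run, a subroutine that violates its guarantee is overruled and returns the exact answer instead. The ideal run also includes the last term of \eqref{eq:halving} wherever that formula is used, while the real run omits it. At the end we show that the two runs usually coincide. Let $H=\Theta_p(L)$ be a sufficiently large integer.

\emph{Sampling.} Take $k^q/\eps^2$ copies of each seed of each chain, and call them \emph{items}. An item $j$ inherits the numbers $z_j,\phi_j,\bar z_j,\bar C_j$ of its seed. Using a pairwise independent hash function, put each item of chain $\gamma$ in a set $U_0$ with probability $\omega_\gamma/(k^q\Gamma)$. This is at most $1$, because a chain with a seed has $k^qZ_\gamma\ge1$. Let $U_0\supseteq\dots\supseteq U_H$ be a halving sequence with signs $\rho_m$. Only the hash functions are stored, not the sets. If numbers $b_j\ge0$ sum to at most $\lambda Z_\gamma$ over the seeds of each chain $\gamma$, then
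\begin{equation}\label{eq:sample}
\E\sum_{j\in U_m}b_j\le2^{-m}\lambda/\eps^2 .
\end{equation}

For all $m<H$ in parallel, with independent randomness, we run the following stages on $U_m$ at precision $\theta=2^{-m}$. Each stage takes one pass. Stage $0$ reads the updates to $M_q$, and stage $t\ge1$ reads those to $M_t$.

\emph{Stage $0$: selecting items.} We use the sketch of \cite{AMS99}. It multiplies a vector by $H$ independent vectors of $4$-wise independent signs. Let $\Phi$ be the median, over groups of constant size, of the root mean square of the products in a group. Then $\Phi$ is within a factor $1\pm0.1$ of the $\ell_2$-norm, except with probability $2^{-\Omega(H)}$. Also, $\Phi$ is $1$-Lipschitz in the $\ell_\infty$-norm of the products.

Let $u$ be the concatenation of the sketches of $10M_q^\top e_j/\sqrt\theta$ over $j\in U_m$. Apply \textsc{Recover} to $u$, and let $\hat\phi_j$ be $\sqrt\theta/10$ times the value of $\Phi$ on the part of $\hat u$ that belongs to $j$. The guarantee of this stage is
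\begin{equation}\label{eq:phi}
|\hat\phi_j-\phi_j|\le(\phi_j+\sqrt\theta)/10\qquad\text{for all }j\in U_m .
\end{equation}
Store $J_m=\{j\in U_m:\hat\phi_j\ge\sqrt\theta/2\}$ and the estimates of its members. By \eqref{eq:phi}, this set contains every $j\in U_m$ with $\phi_j^2\ge\theta$. Moreover, each $j\in J_m$ has $\theta\le8\phi_j^2$ and $\hat\phi_j\in[\phi_j/2,2\phi_j]$. By \eqref{eq:sample} and Lemma~\ref{lem:seeds}, the expected load of $u$ is at most $100H\,\E\sum_{j\in U_m}\phi_j^2/\theta\lesssim K/\eps^2$.

\emph{Stages $1,\dots,q-1$: walking.} We make $H$ independent repetitions, each with one walk from every $j\in J_m$. Consider stage $t$ of one repetition, and condition on the earlier stages. Let $v$ be the concatenation of the vectors $v_t$ of its walks. The vectors $x_{t-1}$ are in memory, so $v$ arrives as a stream of updates.

Draw a fresh halving sequence $V_0\supseteq\dots\supseteq V_H$ on the coordinates of $v$. For $h<H$ and a coordinate $c$ of the walk from $j$, use $\hat\phi_j$ to choose a power of two $\delta_{h,c}$ with
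\[
\Omega_p(\delta^*_{h,c})\le\delta_{h,c}\le\delta^*_{h,c}:=\min\big(\tau_t(H2^h)^{-1/2},\ \sigma_t2^{-h-2}\big).
\]
For each $h<H$, apply \textsc{Recover} to $u^{(h)}=(v_c/\delta_{h,c})_{c\in V_h}$ and undo the scaling. This approximates each $v_c$ with $c\in V_h$ to within $\min(\delta_{h,c},|v_c|)$. Combine the approximations by \eqref{eq:halving}, and take the result $\tilde v$ as the concatenation of the vectors $x_t$.

By Lemma~\ref{lem:halving}, $\tilde v$ has mean $v$ and uncorrelated coordinates, and
\[
\Var(\tilde v_c)\le\sum_{h<H}2^h\min(\delta^*_{h,c},|v_c|)^2\le\min(\tau_t^2,\sigma_t|v_c|).
\]
For the bound $\sigma_t|v_c|$, split the sum at $2^h=\sigma_t/(4|v_c|)$ into two geometric series, each at most $\sigma_t|v_c|/2$. The approximation at level $h$ has magnitude at most $2|v_c|$, and is present with probability $2^{-h}$. So $\E|\tilde v_c|\le(2H+1)|v_c|$. Hence each $x_t$ is a $(\tau_t,\sigma_t)$-rounding, and Theorem~\ref{thm:walk} applies.

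Since $\min(1,y^2)\le\min(y^2,|y|)$, the conditional expectation of the load of $u^{(h)}$ is at most
\[
O_p(1)\sum_c2^{-h}\Big(\frac{H2^hv_c^2}{\tau_t^2}+\frac{2^{h+2}|v_c|}{\sigma_t}\Big)\lesssim\sum_{j\in J_m}C_j .
\]
By Theorem~\ref{thm:walk} and \eqref{eq:sample}, the expected load is therefore $\lesssim\E\sum_{j\in U_m}\bar C_j/\theta\lesssim K/\eps^2$.

\emph{Stage $q$: closing the walks.} Compute the output of each walk with one counter, and let $\hat z_j$ be the median of the $H$ outputs for $j\in J_m$. The guarantee of this stage is
\begin{equation}\label{eq:median}
|\hat z_j-z_j|\le2\sqrt{q\theta^2+\theta\bar z_j}.
\end{equation}
By Theorem~\ref{thm:walk}, it fails for a given $j$ with probability $2^{-\Omega(H)}$. Set $y_m(j)=\hat z_j$ if $j\in J_m$ and $|\hat z_j|>2q\theta$, and set $y_m(j)=0$ otherwise. We claim that
\begin{equation}\label{eq:threshold}
|y_m(j)-z_j|\le4q\sqrt{\theta\bar z_j}\qquad\text{for all }j\in U_m .
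\end{equation}
If $j\notin J_m$, then $z_j^2\le\phi_j^2\bar z_j\le\theta\bar z_j$. If $j\in J_m$ and $\bar z_j\le\theta$, then $|\hat z_j|\le(1+2\sqrt{q+1})\theta\le2q\theta$, so $y_m(j)=0$, and $z_j^2\le\bar z_j^2\le\theta\bar z_j$. In the remaining case the error is at most $2q\theta+2\sqrt{(q+1)\theta\bar z_j}\le4q\sqrt{\theta\bar z_j}$.

\emph{The output.} Combine $y_0,\dots,y_{H-1}$ by \eqref{eq:halving} into a vector $\tilde z$, and output $\eps^2\Gamma X$, where $X=\sum_{j\in U_0}\tilde z_j$. The vector $y_m$ depends only on $U_m$ and on its own randomness. So, conditioned on $U_0$, Lemma~\ref{lem:halving} and \eqref{eq:threshold} show that $X$ has mean $\sum_{j\in U_0}z_j$ and variance at most $16q^2H\sum_{j\in U_0}\bar z_j$. The ideal output is therefore unbiased. By pairwise independence, the bound $z_j^2\le\bar z_j$, and \eqref{eq:sample},
\[
\Var(X)\le\E\sum_{j\in U_0}\big(z_j^2+16q^2H\bar z_j\big)=O_p(L/\eps^2).
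\]
Hence its error is $O_p(\sqrt L)\,\eps\Gamma$ with probability at least $0.95$.

\emph{The real run.} By Markov's inequality, with probability at least $0.98$ the ideal run has $|U_0|\le100k^{q+2}/\eps^2$, and the total load of all its calls to \textsc{Recover} is at most some fixed $w\lesssim K/\eps^2$. We bound the probability that these two conditions hold and yet the runs differ.

Every $v_t$ and $x_t$ has at most $k^{2t}$ non-zeros. For large enough $H$, a union bound thus shows that, except with probability $0.02$, all omitted terms of \eqref{eq:halving} vanish, all sketches in stage $0$ are accurate, and \eqref{eq:median} always holds. Next, $|x_t|\le2^{H+2}|v_t|$ entrywise, and $1/\delta_{h,c}\le(k/\eps)^{O_p(1)}$ because $8\phi_j^2\ge\theta\ge2^{-H}$. So there is $N=(k/\eps)^{O_p(1)}$ that exceeds $w$, the number and the magnitude of the updates in every call, and $100$ times the number of calls. With these parameters, some call to \textsc{Recover} fails with probability at most $0.01$. Altogether, the two runs coincide with probability at least $0.95$.

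When they coincide, the algorithm stores $L^{O_p(1)}$ hash functions and instances of \textsc{Recover}, at most $16w$ recovered entries, and $H$ counters for each selected item. Every selected item owns a recovered entry, and all stored numbers fit in $O_p(1)$ words. The space is thus $\lesssim K/\eps^2$, and we abort any run that exceeds this bound. Finally, replacing $\eps$ by $\eps/\Theta_p(L)$ reduces the error to $\eps\Gamma$.
\end{proof}

\subsection{From Schatten Norms to Chains}\label{sec:reduction}

A non-zero row $a_i$ has \emph{level} $\ell$ if $2^{\ell-1}<\|a_i\|_2^2\le2^\ell$. Let $A_\ell$ consist of the rows of level $\ell$. The \emph{pattern} of a cycle is the sequence $(\ell_1,\dots,\ell_q)$ of the levels of its rows. A pattern is \emph{narrow} if any two of its entries differ by at most $\Delta=\lceil\log_2(16qk^p/\eps)\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
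If the pattern of a cycle is not narrow and its heaviest row is $a_i$, then its weight has magnitude at most $2^{-\Delta}\|a_i\|_2^p$. All such cycles together contribute at most $qk^p2^{-\Delta}F\le\eps T/16$, in absolute value, to \eqref{eq:cycles}.

Fix a narrow pattern. Rotating it does not change the total weight of its cycles, so assume that $\ell=\ell_q$ is its largest entry. That total weight is $\omega\tr(M_q\cdots M_1)$, where
\[
M_t=\frac{A_{\ell_t}^\top A_{\ell_t}}{k2^\ell},\qquad\omega=(k2^\ell)^q .
\]
These matrices form a chain of size
\begin{equation}\label{eq:size}
Z=2^q\omega^{-1}\sum_t\spn{A_{\ell_t}}{p}.
\end{equation}
Indeed, they are $k^2$-sparse, they are contractions by Fact~\ref{fact}(b), and $\spn{M_t}{q}=\spn{A_{\ell_t}}{p}/\omega$. The rank of $M_q$ is at most the number of rows of $A_\ell$, which by Fact~\ref{fact}(a) is at most $2^{-(\ell-1)q}\spn{A_\ell}{p}\le k^qZ$. The chain is streamed, with each row $a_i$ of level $\ell_t$ supplying the non-zero entries of $a_ia_i^\top/(k2^\ell)$. An updated row of $M_q$ is non-zero because its diagonal entry is positive.

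A given level occurs in a given position in at most $(2\Delta+1)^{q-1}$ narrow patterns, and $\sum_\ell\spn{A_\ell}{p}\le T$. Summing over the narrow patterns, we get $\sum\omega Z\le\kappa T$ for a known power of two $\kappa\lesssim1$.

Let $G$ be a power of two, which serves as a guess for $T$. Apply Proposition~\ref{prop:chains} with $\Gamma=\kappa G$ and accuracy $\eps/(16\kappa)$, and let $T_G$ be the median of $O_p(L)$ independent runs. If $G\ge T$, then $|T_G-T|\le\eps G/8$, except with probability $k^{-2p}$.

The first pass computes $F$. In the next $q+1$ passes we try all guesses $G\in[F,2k^pF]$ in parallel, and we output $T_G$ for the largest $G$ with $T_G\ge G/4$. With probability at least $2/3$, the error bound holds for all guesses $G\ge T$. Assume it does. The largest guess is at least $T$ by \eqref{eq:F}. If a guess $G\ge T$ is rejected, then $T\le G/4+G/8$, so $G/2$ is also a guess and is at least $T$. Hence we accept some $G\ge T$. For this guess $T\ge G/4-G/8$, and so the error is at most $\eps G/8\le\eps T$.
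\end{proof}

\subsection{Fewer Passes}\label{sec:fewer}

Number the rows $0,\dots,n-1$. A \emph{link} is a pair $(\alpha,\beta)$ of partial maps from row indices to \emph{labels}, of one of the following kinds.
\begin{itemize}
\item The \emph{equality link} has $\alpha(i)=\beta(i)=i$.
\item For each bit position $0\le h<\lceil\log_2n\rceil$ there is a \emph{forward link}. Both maps send $i$ to $\lfloor i/2^{h+1}\rfloor$, but $\alpha(i)$ is defined only if bit $h$ of $i$ is $0$, and $\beta(i)$ only if it is $1$.
\item A \emph{backward link} is a forward link with $\alpha$ and $\beta$ exchanged.
\end{itemize}
A pair $(i,i')$ \emph{fits} a link if $\alpha(i)$ and $\beta(i')$ are defined and equal. Every pair fits exactly one link, as is seen by considering the highest bit in which $i$ and $i'$ differ.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As before, we discard the cycles whose pattern is not narrow. The \emph{type} of a remaining cycle consists of its pattern and the links $(\alpha_t,\beta_t)$ that the pairs $(i_t,i_{t+1})$ fit, where $t$ is taken modulo $q$. There are $\log^{O_p(1)}n$ types, and we estimate the total weight of each type separately.

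Reversing or rotating all cycles of one type gives exactly the cycles of another type, with the same weights. Reversal exchanges forward and backward links. We may therefore replace each type by one that has at most $\lfloor q/2\rfloor$ backward links, and in which $\ell=\ell_q$ is the largest level. For such a type define
\[
M_t=\frac1{k2^\ell}\sum_i\big(a_i\otimes e_{\alpha_t(i)}\big)\big(a_i\otimes e_{\beta_{t-1}(i)}\big)^\top ,
\]
where $i$ ranges over the rows of level $\ell_t$ for which both labels are defined. Thus an index in $I_t$ is a column of $A$ together with a label of link $t$. Expanding the trace shows that the total weight of the type is $\omega\tr(M_q\cdots M_1)$, with $\omega=(k2^\ell)^q$.

We can write $M_t=X^\top X'/(k2^\ell)$, where each of $X$ and $X'$ is block diagonal up to permutations, and its blocks are disjoint sets of rows of $A_{\ell_t}$. Both are $k$-sparse. By Fact~\ref{fact}, both have operator norm at most $\sqrt{k2^\ell}$ and $S_p$-norm at most $\|A_{\ell_t}\|_{S_p}$. The rank of $M_q$ is still at most the number of rows of $A_\ell$. So we again have a chain of the size \eqref{eq:size}, and $\omega Z\le q2^qT$. The chain is streamed, as an updated row of $M_q$ again has an entry that is a positive sum of squares.

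We run the algorithm of Proposition~\ref{prop:chains} on this chain, with one change. For $0\le t<q$, every coordinate recovered in stage $t$ belongs to an index in $I_t$, and thus carries a label of link $t$. We split each call to \textsc{Recover} into separate calls, one for each label that receives an update. The analysis is unaffected, because the total load is unchanged and there are still only $(k/\eps)^{O_p(1)}$ calls.

The updates with label $b$ come from the rows in $\alpha_t^{-1}(b)$, which form an interval of the stream. Hence the calls for different labels run one after another, and reuse the same space. Moreover, the part of the result of stage $t$ that has label $b$ is final as soon as this interval ends. For $t=0$ this part consists of selected items and their estimates $\hat\phi_j$, and for $t\ge1$ it consists of entries of the vectors $x_t$.

When stage $t+1$ processes row $i$, it needs only the part of the result of stage $t$ that has label $b=\beta_t(i)$. If link $t$ is forward, the interval $\alpha_t^{-1}(b)$ ends before $i$. If it is the equality link, the interval is $\{i\}$, and it suffices to let the stages process the buffered row in increasing order. So stage $t+1$ can run in the same pass as stage $t$, unless link $t$ is backward. All the stages together take at most $1+\lfloor q/2\rfloor=\lfloor p/4\rfloor+1$ passes.

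We run all types in parallel, dividing the accuracy and the failure probability by $\log^{O_p(1)}n$. We also run all $O_p(\log n)$ guesses $G\le\poly(n)$ in parallel, computing $F$ along the way. At the end we choose among the guesses in $[F,2k^pF]$ as in the proof of Theorem~\ref{thm:free}. The total space is $\eps^{-2}K\log^{O_p(1)}n$ words.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We use the following result about communication in the blackboard model.

\begin{theorem}[Theorem 8 in the arXiv version of \cite{WZ12}]\label{thm:WZ}
Fix $q>1$. Suppose $k$ players hold $0/1$ vectors $x^{(1)},\dots,x^{(k)}$ of a suitable length $O(k^q/\eps^2)$. Every protocol that computes a $(1+\eps)$-approximation of $\|\sum_sx^{(s)}\|_q^q$, with a sufficiently small constant error probability, communicates $\Omega(k^{q-1}/\eps^2)$ bits.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
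Player $s$ creates the row $x^{(s)}_je_j$ for each coordinate $j$. List the rows player by player, and pad with zeros to get an $n\times n$ matrix $A$. This matrix is $k$-sparse, and $A^\top A$ is diagonal with diagonal $\sum_sx^{(s)}$. Hence $\spn{A}{p}=\|\sum_sx^{(s)}\|_q^q$. The players can simulate a constant number of copies of a $t$-pass algorithm that uses $S$ bits, by communicating $O(tkS)$ bits. The median of the outputs, divided by $1-\eps$, is a $(1+O(\eps))$-approximation. Theorem~\ref{thm:WZ} now gives $S=\Omega_p(\eps^{-2}k^{q-2}/t)$.
\end{proof}

\section{An Algorithm without Logarithmic Factors}\label{sec:nologs}

The next algorithm samples a row as in \cite{BKKS20}. It then sums all the cycles assigned to that row, and exploits the fact that this sum is non-negative.

\begin{proposition}\label{prop:nologs}
The guarantee of Theorem~\ref{thm:main} can be achieved in $\lfloor p/4\rfloor+1$ passes with $O_p(\eps^{-2}k^{p-1})$ words.
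\end{proposition}

\begin{proof}
Order the rows by norm, breaking ties by index, and let $Q_i$ be the sum of $a_{i'}a_{i'}^\top$ over the rows $i'$ up to and including $i$. The total weight of the cycles whose largest row is $i$ equals
\[
b_i=\tr Q_i^q-\tr(Q_i-a_ia_i^\top)^q=q\int_0^1a_i^\top(Q_i-sa_ia_i^\top)^{q-1}a_i\,ds .
\]
The matrix $Q_i-sa_ia_i^\top$ is positive semidefinite, and its norm is at most $k\|a_i\|_2^2$ by Fact~\ref{fact}(b). Hence $0\le b_i\le qk^{q-1}\|a_i\|_2^p$. In the first pass, compute $F$ and sample a row $i$ with probability $\|a_i\|_2^p/F$. The estimator $Fb_i/\|a_i\|_2^p$ has mean $T$ and second moment at most $qk^{q-1}FT\le qk^{q-1}T^2$. So it suffices to average $O_p(\eps^{-2}k^{q-1})$ copies.

To compute $b_i$, call two rows adjacent if their supports meet. Run a breadth-first search from $i$, one layer per pass, and store the rows at distance less than $q/2$. They occupy $O_p(k^q)$ words. If $q$ is odd, they contain every cycle of non-zero weight through $i$. If $q$ is even, such a cycle has at most one position outside them, and in one more pass we add the contribution of each unstored row as it arrives. Either way we make $\lfloor q/2\rfloor+1$ passes.
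\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:recover}}\label{app:recover}

Following \cite{GLPS10}, we identify large coordinates with an error-correcting code. Give each coordinate a codeword of an explicit binary code of length $b=O(\log n)$ and constant relative distance $\delta_0>0$ \cite{Jus72}. Round every update to a multiple of $1/(8N)$. Any signed sum of updates then changes by at most $1/8$, and fits in $O(\log N)$ bits.

A \emph{table} hashes the coordinates pairwise independently into at least $Cw$ buckets, for a large constant $C$, and gives them pairwise independent signs. Each bucket has $b+1$ counters. Counter $0$ holds the signed sum of the coordinates in the bucket. For $1\le r\le b$, counter $r$ holds the signed sum of those whose codeword has a $1$ in position $r$. A table occupies $O(wb\log N)$ bits, which is $O(w\log N)$ words.

Fix a coordinate $c$ and a counter in its bucket. At most $w$ coordinates have magnitude at least $1$, and the squares of the others sum to at most $w$. By a union bound and Chebyshev's inequality, the coordinates other than $c$ contribute more than $1/8$ in magnitude with probability at most $65/C$. Otherwise the counter, including rounding, is within $1/4$ of the contribution of $c$.

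In each bucket, read counter $r\ge1$ as the bit $1$ if its magnitude is at least $1/2$, and as $0$ otherwise. The coordinate whose codeword is nearest to these bits is a \emph{candidate}. Suppose $|u_c|\ge1$. For large $C$, Markov's inequality shows that with probability at least $1/2$, fewer than $\delta_0b/2$ bits in the bucket of $c$ are wrong, and then $c$ is a candidate. So $O(\log N)$ independent tables give $O(w\log N)$ candidates, which include every such $c$ with probability at least $1-1/(2N)$.

Using counter $0$ in another $O(\log N)$ independent tables and taking medians, we estimate all candidates to within $1/4$, with probability at least $1-1/(2N)$. Let $\hat u$ consist of the estimates of magnitude at least $1/2$. A retained coordinate has $|u_c|\ge1/4$ and error at most $1/4$. Every other coordinate has $|u_c|<1$ and error $|u_c|$. \qed

\subsection{Proof of Lemma~\ref{lem:halving}}\label{app:halving}

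By the definition of $U_{h+1}$, we have $2^h\rho_hv|_{U_h}=2^hv|_{U_h}-2^{h+1}v|_{U_{h+1}}$. Summing over $h$ gives
\[
\tilde v-v=\sum_{h<H}2^h\rho_hd_h,\qquad\text{where }d_h=y_h-v|_{U_h}.
\]
The vector $\rho_h$ is independent of $(d_0,\dots,d_h,\rho_0,\dots,\rho_{h-1})$, and its entries are pairwise independent with mean zero. Hence the random variables $\rho_h(c)d_h(c)$ have mean zero, and are uncorrelated for distinct pairs $(h,c)$. This gives the claims about the mean and the correlations. Finally, $c\in U_h$ with probability $2^{-h}$, and so
$\Var(\tilde v_c)=\sum_{h<H}4^h\,\E\,d_h(c)^2\le\sum_{h<H}2^h\delta_{h,c}^2$. \qed

\end{document}
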